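# The symplectic form on the extended moduli space, by the shoelace formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeffrey constructed symplectic forms on twisted and relative character varieties of surface groups, and on the extended moduli space, and computed the moment map. We prove these results by an elementary calculation. A tangent vector determines a polygon in the Lie algebra, and the 2-form is given by the shoelace formula. One summation by parts then yields the moment map, the rank of the commutator map and nondegeneracy. We obtain the exact kernel of the form at every point, which also corrects one statement in the original paper.

## 1. The theorem

Let $G$ be a compact connected Lie group. Let $\mathfrak g$ be its Lie algebra, with centre $\mathfrak z$ and an invariant inner product "$\cdot$". Let $F$ be the free group on $a_1,b_1,\dots,a_g,b_g$, and put
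$$R=\prod_{i=1}^g a_ib_ia_i^{-1}b_i^{-1},\qquad Y=\operatorname{Hom}(F,G)=G^{2g},\qquad \Phi(h)=h(R).$$
We regard each word $w\in F$ as a map $Y\to G$. The group $G$ acts on $Y$ by conjugation. Write $\eta_Y$ for the vector field generated by $\eta\in\mathfrak g$, and $\mathfrak g_h$ for the Lie algebra of the stabiliser of $h$.

**The spaces.** For $t\in G$ with centraliser $Z_t$, put $Y_t=\Phi^{-1}(t)$. The *relative character variety* is $\mathcal M_t=Y_t/Z_t$. For central $\beta\in G$, the space $\mathcal M_\beta$ is the *twisted moduli space*, and the *extended moduli space* is
$$X_\beta=\{(h,\Lambda)\in Y\times\mathfrak g:\ \Phi(h)=\beta\exp\Lambda\}.$$
Its Zariski tangent space at $(h,\Lambda)$ is
$$T=\{(v,\xi)\in T_hY\oplus\mathfrak g:\ d\Phi_h(v)=d(\beta\exp)_\Lambda(\xi)\}.$$

**The forms.** We use the definitions and normalisations of [J]. Let $\alpha,\bar\alpha$ be the left and right Maurer–Cartan forms. For $\mathfrak g$-valued 1-forms, $(A\cdot B)(u,v)=A(u)\cdot B(v)-A(v)\cdot B(u)$. Put
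$$\lambda=\tfrac16\,\alpha\cdot[\alpha,\alpha]\in\Omega^3(G),\qquad \Omega=\alpha_1\cdot\bar\alpha_2\in\Omega^2(G\times G).$$
In either trivialisation of $TG$, we have $\lambda(\xi_1,\xi_2,\xi_3)=\xi_1\cdot[\xi_2,\xi_3]$.

Let $r_k$ be the word formed by the first $k$ letters of $R$. Each generator $x$ accounts for exactly two steps of the sequence $1=r_0,r_1,\dots,r_{4g}=R$. We write these steps as
$$p_x\to p_xx\qquad\text{and}\qquad q_xx\to q_x .$$
The Fox derivative $\partial R/\partial x$ is $p_x-q_x$, so Jeffrey's forms on $Y$ and on $\mathfrak g$ are
$$\omega=\sum_x\big((p_x,x)^*\Omega-(q_x,x)^*\Omega\big),\qquad
\sigma_\Lambda(\zeta,\xi)=\int_0^1(\exp^*\lambda)_{s\Lambda}(\Lambda,s\zeta,s\xi)\,ds .$$
The form on $X_\beta$ is the restriction of $\tilde\omega=\omega+\sigma\in\Omega^2(Y\times\mathfrak g)$.

**Theorem 1.** *Statements (a)–(c) hold at every $(h,\Lambda)\in X_\beta$, and (d) holds at every $h\in Y$.*

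**(a)** *The forms $\omega$ and $\tilde\omega$ are $G$-invariant, $d\omega=-\Phi^*\lambda$, and $d\tilde\omega$ vanishes on $T$.*

**(b)** *The map $\mu(h,\Lambda)=2\Lambda$ is a moment map. That is, for $\eta\in\mathfrak g$ and $(v,\xi)\in T$,*
$$\tilde\omega\big((\eta_Y,[\eta,\Lambda]),(v,\xi)\big)=2\,\eta\cdot\xi .$$

**(c)** *The kernel of $\tilde\omega|_T$ is $\{(\eta_Y,0):\eta\in\ker d\exp_\Lambda\}$.*

**(d)** *The right-trivialised image of $d\Phi_h$ is $\mathfrak g_h^\perp$. The kernel of the restriction of $\omega$ to $\ker d\Phi_h$ is $\{\eta_Y:\eta\in\operatorname{Lie}Z_{\Phi(h)}\}$.*

For the global statements, define the invariant open sets
$$X_\beta^\circ=\{(h,\Lambda)\in X_\beta:\ d\exp_\Lambda\text{ is invertible}\},\qquad Y_t^*=\{h\in Y_t:\ \mathfrak g_h=\mathfrak z\}.$$

**Theorem 2.**

**(i)** *$(X_\beta^\circ,\tilde\omega,\mu)$ is a symplectic Hamiltonian $G$-manifold containing $\mu^{-1}(0)$.*

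**(ii)** *For every $t$, the form $\omega$ descends to a symplectic form on the orbifold $Y_t^*/Z_t\subset\mathcal M_t$. With this form, $\mathcal M_\beta$ is the reduction of $X_\beta$ at $0$. More generally, $\mathcal M_t$ is the reduction at $2\Lambda$ whenever $t=\beta\exp\Lambda$ and $\Lambda$ has stabiliser $Z_t$.*

**(iii)** *If $G=SU(n)$ and $\beta$ generates the centre, then $0$ is a regular value of $\mu$ and $\mathcal M_\beta$ is a smooth compact symplectic manifold.*

**(iv)** *If $g\ge2$, as is assumed in [J], then $X_\beta^\circ$ is dense in $X_\beta$ and $Y_t^*$ is dense in $Y_t$.*

### A correction

The last proposition of [J, §5] asserts that $\tilde\omega|_T$ is nondegenerate whenever $d\Phi_h$ is surjective. As printed, this is false.

Take $G=SU(2)$, viewed as the unit quaternions, with $\beta=1$, $h=(\mathbf i,\mathbf j,1,\dots,1)$ and $\Lambda=\pi\mathbf i$. Then $\Phi(h)=-1=\exp\Lambda$. Since $\mathfrak g_h=0$, the map $d\Phi_h$ is surjective. The vector $(\mathbf j_Y,0)$ is nonzero and lies in $T$. By Jeffrey's own formula for $\iota_{\eta_Y}\omega$, its pairing with $(v,\xi)\in T$ is $2\,\mathbf j\cdot(\Phi^*\bar\alpha)(v)$. This vanishes, because the right-trivialised image of $d\exp_\Lambda$ is $\mathbb R\mathbf i$.

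The argument in [J] identifies the infinitesimal stabilisers of $\Lambda$ and $\exp\Lambda$, and these differ at singular points of $\exp$. The same point explains the hypothesis at the end of (ii).

Part (c) proves Jeffrey's assertion in every case in which it is true. It also covers the points where $d\Phi_h$ is not surjective. The main conclusion of [J], a Hamiltonian structure on an open dense subset of $X_\beta$ with reduction $\mathcal M_\beta$, holds in full.

## 2. Earlier proofs and what is new

Goldman [G1] described the symplectic form by a cup product. Karshon [K] and Weinstein [W] gave finite-dimensional proofs that it is closed. The extended moduli space is due to Jeffrey [J1, J] and Huebschmann [H]. There are three main finite-dimensional approaches to the theorem.

1. **Group cohomology** [J, H, GHJW]. Closedness and the moment map come from the bar–de Rham bicomplex. For nondegeneracy, one identifies the form with a cup product and invokes Poincaré duality with local coefficients.

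2. **Quasi-Hamiltonian spaces** [AMM]. This is the simplest complete proof that I know of. One checks the axioms for the double, proves that fusion preserves them, passes to a Hamiltonian space through the exponential map, and proves a reduction theorem for $\mathcal M_t$. Each of the four steps has its own nondegeneracy argument.

3. **Polygon gluing and Dirac geometry** [LS, M]. In Meinrenken's account [M], the differential of $\omega$ and its contractions follow directly from a gluing pattern. Minimal degeneracy is singled out there as the property that does not, and is proved by a cross-section theorem for Dirac structures.

**What is new.** All these nondegeneracy arguments are replaced by Lemma 3 below. It is a single equivalence, proved in a few lines for every genus. One direction gives the moment map, the other gives the kernel, and the case $u=0$ gives Goldman's formula for the image of $d\Phi$. The exponential map is handled by the continuous version of the same calculation.

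The whole proof of Theorem 1 is §3. Beyond linear algebra, it uses only the Maurer–Cartan equation, the derivative of $\exp$, and the Poincaré lemma for the bi-invariant form $\lambda$. It needs no cohomology, duality theorem, fusion or Dirac structure. It applies unchanged to any Lie group with a nondegenerate invariant symmetric form on its Lie algebra. Density, for which [J] refers to [J1], gets an independent elementary proof in §5.

**Borrowed ideas.** Formulas for $\omega$ in terms of partial products go back to [G1, KS]. The calculation in §3.2 is Weinstein's identity $d\Omega=\delta\lambda$, written as a binomial expansion. Formula (5) is, up to normalisation, the 2-form of [AMM, §3.3]. Non-skew pairings related to the one in Lemma 3 appear in [H, §4] and [S]. The combinatorics in that lemma is the classical side pairing of the $4g$-gon, which also underlies the dual generators of [Gu].

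## 3. Proof of Theorem 1

### 3.1 The shoelace formula

Fix $h\in Y$ and abbreviate $\operatorname{Ad}_{h(w)}\eta$ to $w\eta$. Put $U(w)=w^*\bar\alpha$. For $u\in T_hY$, let $u(w)\in\mathfrak g$ be the value of $U(w)$ on $u$. The product rule gives
$$u(wx)=u(w)+w\,u(x),\qquad \eta_Y(w)=\eta-w\eta. \tag{1}$$
The values $u(x)$ on the generators are arbitrary and determine $u$. The vector $u(R)$ is the right-trivialisation of $d\Phi_h(u)$.

By (1), and because $A\cdot B=-B\cdot A$ for 1-forms,
$$(p,x)^*\Omega=\operatorname{Ad}_p^{-1}U(p)\cdot U(x)=U(p)\cdot\big(U(px)-U(p)\big)=U(p)\cdot U(px).$$
Likewise $-(q,x)^*\Omega=U(qx)\cdot U(q)$. Writing $U_k=U(r_k)$ and $u_k=u(r_k)$, we obtain
$$\omega=\sum_{k=1}^{4g}U_{k-1}\cdot U_k,\qquad\text{that is,}\qquad
\omega(u,v)=\sum_{k=1}^{4g}(u_{k-1}\cdot v_k-u_k\cdot v_{k-1}). \tag{2}$$
This is the shoelace formula for twice the signed area of the polygon with vertices $(u_k,v_k)$.

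### 3.2 Proof of (a)

Invariance is immediate: $\Omega$ and $\lambda$ are conjugation invariant, while word maps and $\exp$ are equivariant.

On $\mathfrak g$-valued 1-forms, the trilinear expression $A\cdot[A',A'']$ is symmetric. Put $C(A)=\frac16A\cdot[A,A]$. For $A=U_{k-1}$ and $B=U_k$, the equation $d\bar\alpha=\frac12[\bar\alpha,\bar\alpha]$ and the binomial theorem give
$$d(A\cdot B)=\tfrac12[A,A]\cdot B-\tfrac12A\cdot[B,B]=C(B-A)+C(A)-C(B).$$
Sum over $k$. For the two steps belonging to $x$, the differences $B-A$ are $\operatorname{Ad}_{p_x}U(x)$ and $-\operatorname{Ad}_{q_x}U(x)$. Their contributions cancel, since $C$ is invariant and odd. The other terms telescope, so $d\omega=-C(U_{4g})=-\Phi^*\lambda$.

The form $\lambda$ is bi-invariant, hence closed, and $\sigma$ is the primitive of $\exp^*\lambda$ given by the Poincaré lemma. Therefore $d\tilde\omega=(\beta\exp)^*\lambda-\Phi^*\lambda$, which vanishes on $T$. ∎

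### 3.3 The key lemma

**Lemma 3.** *Let $u\in T_hY$ and $\eta\in\mathfrak g$. Then $u=\eta_Y$ if and only if*
$$\omega(u,v)=\big(2\eta-u(R)\big)\cdot v(R)\qquad\text{for all }v\in T_hY .$$

*Proof.* Put $f(w)=w^{-1}(u(w)-\eta)$. By (1),
$$f(wx)=x^{-1}\big(f(w)+u(x)\big). \tag{3}$$
Summation by parts in (2) gives
$$\omega(u,v)-\big(2\eta-u(R)\big)\cdot v(R)=\sum_k(u_{k-1}+u_k-2\eta)\cdot(v_k-v_{k-1}).$$
By (1), the step $p_x\to p_xx$ contributes $(2f(p_x)+u(x))\cdot v(x)$, and the step $q_xx\to q_x$ contributes $-(2f(q_x)+u(x))\cdot v(x)$. Hence
$$\omega(u,v)-\big(2\eta-u(R)\big)\cdot v(R)=2\sum_x\big(f(p_x)-f(q_x)\big)\cdot v(x). \tag{4}$$
If $u=\eta_Y$, then $f\equiv-\eta$ and (4) vanishes.

Conversely, suppose that (4) vanishes for all $v$. Then $f(p_x)=f(q_x)$ for each $x$, and so $f(p_xx)=f(q_xx)$ by (3). Write $f_k=f(r_k)$ and $m=4i-4$. These equations read
$$f_m=f_{m+3},\quad f_{m+1}=f_{m+2}\quad(x=a_i),$$
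$$f_{m+1}=f_{m+4},\quad f_{m+2}=f_{m+3}\quad(x=b_i).$$
So every $f_k$ equals $f_0=-\eta$. Now (3) with $w=p_x$ gives $u(x)=\eta-x\eta$, that is, $u=\eta_Y$. ∎

We combine the lemma with the Lagrange multiplier rule: a linear functional vanishes on the kernel of a linear map $L$ into $\mathfrak g$ if and only if it equals $\nu\cdot L$ for some $\nu\in\mathfrak g$.

**Proof of (d).** For $u=0$, the lemma says that $\eta\in\mathfrak g_h$ if and only if $\eta$ is orthogonal to every $v(R)$. This is the first claim.

Now let $u(R)=0$. The functional $\omega(u,\cdot)$ vanishes on $\ker d\Phi_h$ if and only if it equals $v\mapsto2\eta\cdot v(R)$ for some $\eta$. By the lemma, this means $u=\eta_Y$. Finally, $\eta_Y(R)=0$ if and only if $\Phi(h)$ fixes $\eta$. ∎

### 3.4 Closing the polygon with an arc

Fix $(h,\Lambda)\in X_\beta$. Put $D=\operatorname{ad}\Lambda$ and $E=\int_0^1e^{sD}ds$. Then $E$ is the right-trivialisation of $d\exp_\Lambda$, so
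$$T=\{(v,\xi):v(R)=E\xi\},\qquad \operatorname{Ad}_{\Phi(h)}=e^D=1+DE.$$
For $\zeta,\xi\in\mathfrak g$, define the arcs
$$z(s)=\int_0^se^{\tau D}\zeta\,d\tau,\qquad y(s)=\int_0^se^{\tau D}\xi\,d\tau .$$
The right-trivialised map $d\exp_{s\Lambda}$ sends $\Lambda,s\zeta,s\xi$ to $\Lambda,z(s),y(s)$. The integrand defining $\sigma(\zeta,\xi)$ is therefore $\Lambda\cdot[z,y]=Dz\cdot y=(\dot z-\zeta)\cdot y$. By invariance,
$$\zeta\cdot y(s)=\int_0^se^{(s-\tau)D}\zeta\cdot e^{sD}\xi\,d\tau=z(s)\cdot\dot y(s).$$
Hence
$$\sigma(\zeta,\xi)=\int_0^1(\dot z\cdot y-z\cdot\dot y)\,ds=E\zeta\cdot E\xi-2\int_0^1z\cdot\dot y\,ds. \tag{5}$$

Let $(u,\zeta)\in T$ and $\eta\in\mathfrak g$. The continuous analogue of $f$ is
$$\varphi(s)=e^{-sD}\big(z(s)-\eta\big),\qquad\text{with mean }\ \bar\varphi=\int_0^1\varphi(s)\,ds.$$
Since $E\zeta=u(R)$ and $\dot y=e^{sD}\xi$, formula (5) says that $\sigma(\zeta,\xi)+(2\eta-u(R))\cdot E\xi=-2\bar\varphi\cdot\xi$. Thus, for **all** $(v,\xi)\in T_hY\oplus\mathfrak g$,
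$$
\begin{aligned}
&\tilde\omega\big((u,\zeta),(v,\xi)\big)-\big(2\eta-u(R)\big)\cdot\big(v(R)-E\xi\big)\\
&\qquad=\Big[\omega(u,v)-\big(2\eta-u(R)\big)\cdot v(R)\Big]-2\,\bar\varphi\cdot\xi .
\end{aligned}\tag{6}
$$

**Proof of (b).** Take $(u,\zeta)=(\eta_Y,-D\eta)$. The bracket in (6) vanishes by Lemma 3. Also $z(s)=\eta-e^{sD}\eta$, so $\varphi\equiv-\eta$. For $(v,\xi)\in T$, equation (6) is now statement (b). ∎

**Proof of (c).** Apply the multiplier rule to $L(v,\xi)=v(R)-E\xi$, writing the multiplier as $2\eta-u(R)$. It shows that $(u,\zeta)\in T$ is in the kernel of $\tilde\omega|_T$ if and only if (6) vanishes identically for some $\eta$. By Lemma 3, this means
$$u=\eta_Y\qquad\text{and}\qquad\bar\varphi=0. \tag{7}$$

Suppose (7) holds. Then $z(1)=u(R)=\eta-e^D\eta$, so $\varphi(1)=-\eta=\varphi(0)$. Integrating $\dot\varphi=\zeta-D\varphi$ over $[0,1]$ gives $\zeta=D\bar\varphi=0$. Hence $z=0$ and $\bar\varphi=-e^{-D}E\eta$, so $E\eta=0$.

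Conversely, let $E\eta=0$. Then $\eta_Y(R)=-DE\eta=0$, so $(\eta_Y,0)\in T$. This vector satisfies (7), because $\bar\varphi=-e^{-D}E\eta=0$. ∎

This completes the proof of Theorem 1.

## 4. Proof of Theorem 2(i)–(iii)

**(i)** Where $E$ is invertible, the equation $\Phi(h)=\beta\exp\Lambda$ determines $\Lambda$ locally as a smooth function of $h$. So $X_\beta^\circ$ is a manifold with tangent spaces $T$, and (a)–(c) apply. The map $\mu$ is clearly equivariant. At $\Lambda=0$ we have $E=1$.

**(ii)** The map $\Phi$ takes values in $[G,G]$, whose Lie algebra is $\mathfrak z^\perp$. By (d), it is a submersion into $[G,G]$ at the points of $Y_t^*$. So $Y_t^*$ is a manifold with tangent spaces $\ker d\Phi$. The compact group $Z_t/Z(G)$ acts on it with finite stabilisers.

By (a), the restriction of $\omega$ is closed and invariant. By (d), its kernel is exactly the tangent space to the orbit. It therefore descends to a symplectic form on the quotient.

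For $t=\beta\exp\Lambda$ we have $\mu^{-1}(2\Lambda)=Y_t\times\{\Lambda\}$, and $\tilde\omega$ restricts there to $\omega$. Dividing by the stabiliser of $\Lambda$ gives the statements about reduction.

**(iii)** Let $h\in Y_\beta$ preserve a $k$-dimensional subspace of $\mathbb C^n$. Taking the determinant of $\Phi(h)=\beta$ on this subspace gives $\beta^k=1$, so $k=0$ or $k=n$. By Schur's lemma, the stabiliser of $h$ is $Z(G)$.

Thus $Y_\beta^*=Y_\beta$ and $G/Z(G)$ acts freely, so the quotient in (ii) is a compact manifold. By (d), $d\Phi_h$ is surjective. Every $\xi$ therefore occurs in some $(v,\xi)\in T$, and $d\mu$ is surjective. ∎

## 5. Density: proof of Theorem 2(iv)

In this section $a_i,b_i\in G$ denote the entries of $h$, and $\overline{\langle x\rangle}$ is the closed subgroup generated by $x\in G$. The use of orbit closures of Dehn twists is borrowed from [G2].

**Density of $Y_t^*$.** Suppose that the open subset $V=Y_t\setminus\overline{Y_t^*}$ of $Y_t$ is nonempty. The twist $a_1\mapsto a_1b_1$ is a homeomorphism of $Y_t$ that preserves stabilisers, so it preserves $V$. It follows that

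$(*)$ if $h\in V$ and $s\in\overline{\langle b_1\rangle}$, then replacing $a_1$ by $a_1s$ gives a point of $V$.

Indeed, the new point lies in $Y_t$, and its images under powers of the twist come arbitrarily close to $h$.

Choose $h\in V$ with $\dim\mathfrak g_h$ minimal. Since $\mathfrak g_h\ne\mathfrak z$, the compact stabiliser of $h$ contains a noncentral circle $S=\exp\mathbb R\eta$. Multiplying entries of $h$ by elements of $S$ preserves $\Phi(h)$ and keeps $S$ in the stabiliser. We make two such changes.

1. *We arrange that $\overline{\langle b_1\rangle}$ and $\overline{\langle a_2\rangle}$ both contain $S$.* If $x$ commutes with $S$, the compact abelian Lie group $\overline{\langle x\rangle}S$ has countably many characters. Each nontrivial one kills $xs$ for only finitely many $s\in S$. So $\overline{\langle xs\rangle}=\overline{\langle x\rangle}S$ for all but countably many $s$. Apply this to $b_1$ and to $a_2$, with $s$ so near $1$ that we stay in $V$.

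2. *We arrange that $\operatorname{Ad}_{a_1}$ fixes some $\xi\in\mathfrak g$ with $[\xi,\eta]\neq0$.* Take a common eigenvector of $a_1$ and $S$ in $\mathfrak g\otimes\mathbb C$ on which $S$ acts nontrivially. Some $a_1s$ with $s\in S$ fixes it, and we let $\xi$ be a suitable one of its real and imaginary parts. By $(*)$, replacing $a_1$ by $a_1s$ keeps us in $V$.

The closed subgroup generated by the new entries contains $S$, and hence the old entries. So $\dim\mathfrak g_h$ is still minimal.

Let $h_\epsilon$ be obtained by replacing $b_1$ with $b_1\exp\epsilon\xi$. Since $\exp\epsilon\xi$ commutes with $a_1$, we have $h_\epsilon\in Y_t$. Hence $h_\epsilon\in V$ for small $\epsilon$. By minimality and upper semicontinuity, $\dim\mathfrak g_{h_\epsilon}$ is constant near $\epsilon=0$. The spaces $\mathfrak g_{h_\epsilon}$ are then the kernels of a smooth family of linear maps of constant rank. So there is a smooth curve $\eta_\epsilon\in\mathfrak g_{h_\epsilon}$ with $\eta_0=\eta$.

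The vector $\eta_\epsilon$ is fixed by $a_2$, hence by $S$, so it lies in $\ker\operatorname{ad}\eta$. The vector $e^{\epsilon\operatorname{ad}\xi}\eta_\epsilon=\operatorname{Ad}_{b_1}^{-1}\eta_\epsilon$ lies there too, since $b_1$ fixes $\eta$. Differentiating their difference at $\epsilon=0$ gives
$$[\xi,\eta]\in\ker\operatorname{ad}\eta\cap\operatorname{im}\operatorname{ad}\eta=0.$$
This contradicts the choice of $\xi$. Hence $V$ is empty.

**Density of $X_\beta^\circ$.** By the first part, it suffices to approximate points $(h,\Lambda)\in X_\beta$ with $\mathfrak g_h=\mathfrak z$. At such a point, $\Phi:Y\to[G,G]$ is a submersion. Let $\Lambda'$ be the component of $\Lambda$ in $\mathfrak z^\perp$. The curve
$$\beta\exp(\Lambda+\epsilon\Lambda')=\Phi(h)\exp\epsilon\Lambda'$$
lies in $[G,G]$, so it lifts to a curve $h_\epsilon$ through $h$.

For small $\epsilon\ne0$, the operator $\operatorname{ad}(\Lambda+\epsilon\Lambda')=(1+\epsilon)D$ has no eigenvalue in $2\pi i\mathbb Z\setminus\{0\}$. Thus $\exp$ is regular at $\Lambda+\epsilon\Lambda'$, and $(h_\epsilon,\Lambda+\epsilon\Lambda')\in X_\beta^\circ$. ∎
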